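\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\hmu}{\hat\mu}
\newcommand{\eps}{\varepsilon}
\newcommand{\wmin}{w_{\min}}

\title{On the Second-Order Complexity of A/B Testing\\ and Best Arm Identification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finding the best of several options with risk $\delta$ takes about $\log(1/\delta)/\Gamma(\mu)$ observations, where $\Gamma(\mu)$ is an information rate that depends on the unknown means. We determine the next term, for any number of arms in a one-parameter exponential family. On every compact set of models, every $\delta$-PAC strategy needs more than $(\log\frac1\delta+\frac12\log\log\frac1\delta-x)/\Gamma(\mu)$ observations in expectation, outside a subset of volume $O(e^{-x})$. We construct a strategy that matches this bound up to an additive constant at every model. We also show that the exceptional subset cannot be removed. In the fixed-budget setting with two non-Gaussian arms, we prove that the error exponent of any consistent strategy is strictly below the bound of Kaufmann, Capp\'e and Garivier at almost every model.
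\end{abstract}

\section{Introduction}

In an A/B test, an experimenter assigns successive users to one of two variants and must eventually name the variant with the larger mean response. \citet{KCG14} bounded the performance of any such experiment by comparing the true model with a single alternative. Bounds of this kind apply even to an experimenter who has guessed the means and only needs to confirm the guess. They therefore do not measure what it costs to be efficient on many models at once. This paper studies that cost.

We allow $K\ge2$ arms. The law of arm $k$ has density $\exp\{(\theta z-b(\theta))/\sigma_k^2\}$ with respect to a known measure $\rho_k$. The scale $\sigma_k>0$ is known, the unknown $\theta$ lies in an open interval $\Theta$, and $b''>0$. This covers the canonical exponential families ($\sigma_k=1$) and Gaussian arms with known, possibly different variances. The function $b$ is analytic. The mean $b'(\theta)$ ranges over an open interval $I$, and $\theta(\cdot)$ denotes the inverse of $b'$. The Kullback--Leibler divergence between the laws of arm $k$ with means $x$ and $y$ is
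\[
d_k(x,y)=\sigma_k^{-2}\big[b(\theta(y))-b(\theta(x))-x(\theta(y)-\theta(x))\big].
\]
A model is a vector of means $\mu\in I^K$. Let $\cM_i$ be the set of models in which $i$ is the unique best arm, and let $\cM=\bigcup_i\cM_i$. Volumes, written $|B|$, and null sets refer to Lebesgue measure.

At round $t$ a strategy, possibly randomized, selects an arm $A_t$ from the past and observes a draw $Z_t$ of that arm. It halts at a stopping time $\tau$ of the resulting filtration $(\cF_t)$ and recommends an arm $\hat a$. We write $N_k(t)$ and $\hmu_k(t)$ for the number of draws and the empirical mean of arm $k$ after $t$ rounds. In the \emph{fixed-confidence setting}, the strategy must be \emph{$\delta$-PAC}: under every $\mu\in\cM$ it stops almost surely and errs with probability at most $\delta$. In the \emph{fixed-budget setting}, a strategy is specified for each budget $\tau=t$. It is \emph{consistent} if its error probability $p_t(\mu)$ tends to zero for every $\mu\in\cM$.

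Throughout, $\delta\le1/e$ and $L=\log(1/\delta)$. For $\mu\in\cM_i$, let
\begin{equation}\label{eq:Gamma}
\Gamma(\mu)=\max_{w}\ \inf_{\lambda\in I^K\setminus\cM_i}\ \sum_{k=1}^K w_k\,d_k(\mu_k,\lambda_k),
\end{equation}
where $w$ ranges over probability vectors. For $K=2$, this is the quantity $c_*$ of \citet{KCG14}, namely the value at which $m\mapsto d_1(\mu_1,m)$ and $m\mapsto d_2(\mu_2,m)$ cross between the two means. Their quantity $c^*(\mu)$ is the value at which $m\mapsto d_1(m,\mu_1)$ and $m\mapsto d_2(m,\mu_2)$ cross. Their Theorem~1 says that $\delta$-PAC strategies (for $\delta\le0.15$) and consistent strategies satisfy, respectively,
\begin{equation}\label{eq:KCG}
\Gamma(\mu)\,\bE_\mu[\tau]\ge L-\log2
\qquad\text{and}\qquad
\limsup_{t\to\infty}-\tfrac1t\log p_t(\mu)\le c^*(\mu).
\end{equation}
Our main result is that the optimal value of $\Gamma(\mu)\bE_\mu[\tau]$ is $L+\frac12\log L+O(1)$, in a sense made precise below, whatever the number of arms.

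\bigskip
\noindent\textbf{Related works.}
Building on \citet{KCG16} and on the game of \citet{Che59}, \citet{GK16} proved that $\Gamma(\mu)\bE_\mu[\tau]\ge L-\log2.4$ for $K$ arms. Their Track-and-Stop strategy achieves $L+o(L)$. Quantitative analyses of this and other strategies were given by \citet{DKM19}, \citet{BGK22}, \citet{BJA24} and \citet{PBC25}. To our knowledge, the remainders available for strategies that must learn their allocation are all at least of order $\sqrt L$. \citet{DS26} recently identified the first-order constant in very general models. The gap-entropy theorem \citep{AKL26} concerns a different regime and holds up to multiplicative constants.

Second-order results are classical in two simpler situations. For one stream of data and a simple null hypothesis, the mixture rules of \citet{Rob70} require $L+\frac12\log L+O(1)$ units of information \citep{PS75}, and this is minimax optimal \citep{Pol78,FT12}. There is no sampling decision and no nuisance parameter in that problem. For the sequential design of experiments, \citet{Kee84} and \citet{LL86} obtained second-order efficiency with a finite parameter space. The form of our lower bound, valid outside a small set of parameters, comes from the work of \citet{Ris84} on universal coding.

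In the fixed-budget setting, \citet{KCG14} attain $c^*$ at every two-armed Gaussian model and ask whether the same can be done for Bernoulli arms. \citet{Deg23} showed that it cannot. \citet{WAP24} showed that no strategy dominates uniform sampling for two Bernoulli arms. For $K\ge3$ and any exponential family, \citet{Gol26} showed that every strategy falls short of the best static allocation at some model.

\bigskip
\noindent\textbf{Contents of the paper.}
Section~\ref{sec:lower} strengthens both inequalities in \eqref{eq:KCG}. Section~\ref{sec:upper} gives a strategy that matches the new fixed-confidence bound. It shows that learning the allocation, and balancing the evidence against $K-1$ competitors, cost only a bounded number of draws. Section~\ref{sec:two} returns to A/B testing. The theorems are proved in Section~\ref{sec:proofs}, and the supporting lemmas in the Appendix.

\section{Lower Bounding the Complexity on a Set of Models}\label{sec:lower}

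The first inequality in \eqref{eq:KCG} reads $\exp(-\Gamma(\mu)\bE_\mu[\tau])\le2\delta$. Integrating over $\mu$ gains a factor $\sqrt L$.

\begin{theorem}\label{thm:lower}
For every compact set $B\subset\cM$ there is a constant $C_B$ such that, for every $\delta\le1/e$ and every $\delta$-PAC strategy,
\[
\int_B\exp\big(-\Gamma(\mu)\,\bE_\mu[\tau]\big)\,d\mu\ \le\ C_B\,\frac{\delta}{\sqrt{\log(1/\delta)}}.
\]
\end{theorem}

The three statements below follow from Markov's inequality, Jensen's inequality and Fatou's lemma, respectively.

\begin{corollary}\label{cor:lower}
Let $B\subset\cM$ be compact with $|B|>0$. Every $\delta$-PAC strategy satisfies
\begin{gather*}
\big|\{\mu\in B:\ \Gamma(\mu)\bE_\mu[\tau]\le L+\tfrac12\log L-x\}\big|\le C_Be^{-x}\quad\text{for all }x\in\R,\\
\frac1{|B|}\int_B\Gamma(\mu)\bE_\mu[\tau]\,d\mu\ \ge\ L+\tfrac12\log L-\log\frac{C_B}{|B|}.
\end{gather*}
Given a $\delta$-PAC strategy for each $\delta$, almost every $\mu\in\cM$ satisfies
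\[
\limsup_{\delta\to0}\big(\Gamma(\mu)\bE_\mu[\tau]-L-\tfrac12\log L\big)>-\infty .
\]
\end{corollary}

Thus a strategy can come within a constant of the classical bound only on a fraction $O(L^{-1/2})$ of $B$.

In the fixed-budget setting the loss is already visible at first order. Let
\[
R(\mu)=\liminf_{t\to\infty}-\tfrac1t\log p_t(\mu)
\]
be the exponent that a strategy guarantees at $\mu$. As in \citet{Deg23} and \citet{Gol26} we use the lower limit. An upper limit would reward a strategy for cycling through static allocations as the budget varies.

\begin{theorem}\label{thm:budget}
Let $K=2$ and assume that the arms are not Gaussian, that is, $b'''\not\equiv0$. Every consistent strategy satisfies $R(\mu)<c^*(\mu)$ for almost every $\mu\in\cM$. Moreover, for every compact $B\subset\cM$ with $|B|>0$ there is $\gamma_B>0$ such that every consistent strategy satisfies
\[
\int_BR(\mu)\,d\mu\le\int_Bc^*(\mu)\,d\mu-\gamma_B .
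\]
\end{theorem}

\section{A Matching Strategy}\label{sec:upper}

\subsection{Closest Alternatives}

For $\mu\in\cM_i$, $a\ne i$ and $m\in I$, let $\mu^{a,m}$ be the model obtained from $\mu$ by replacing both $\mu_i$ and $\mu_a$ with $m$. The next lemma is essentially the description of the optimal weights given by \citet{GK16}. We prove it in Appendix~\ref{app:geometry} because we need analyticity and unequal scales.

\begin{lemma}\label{lem:oracle}
Let $\mu\in\cM_i$, $a\neq i$ and $w\in(0,\infty)^K$. Let $m$ be the average of $\mu_i$ and $\mu_a$ with weights proportional to $w_i/\sigma_i^2$ and $w_a/\sigma_a^2$. For all $\lambda\in I^K$ with $\lambda_a\ge\lambda_i$,
\begin{equation}\label{eq:pyth}
\sum_kw_kd_k(\mu_k,\lambda_k)\ge\big[w_id_i(\mu_i,m)+w_ad_a(\mu_a,m)\big]+\sum_kw_kd_k(\mu^{a,m}_k,\lambda_k).
\end{equation}
The maximizer $w(\mu)$ in \eqref{eq:Gamma} is unique and has positive entries. For $w=w(\mu)$, the bracket in \eqref{eq:pyth} equals $\Gamma(\mu)$ for every $a\ne i$. The functions $w$ and $\Gamma$ are real analytic on $\cM_i$.
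\end{lemma}

Let $m_a(\mu)\in(\mu_a,\mu_i)$ be the value of $m$ for $w=w(\mu)$. We call $\lambda^a(\mu)=\mu^{a,m_a(\mu)}$ the \emph{closest alternative} associated with arm $a$. It has $K-1$ free coordinates, so one expects to recover $\mu$ from $\lambda^a(\mu)$ and the single number $\mu_i$. The next lemma says that this is possible with countably many decoding maps. We write $\mu_{-a}$ for $\mu$ without its $a$-th coordinate, and set
\[
\cM^\circ=\bigcup_i\big\{\mu\in\cM_i:\ \partial m_a(\mu)/\partial\mu_a\ne0\text{ for all }a\ne i\big\}.
\]

\begin{lemma}\label{lem:decode}
For each pair $i\ne a$ there is a countable family of Lipschitz maps $\Phi:\R^{K-1}\times\R\to\R$ such that every $\mu\in\cM_i$ satisfies
\[
\mu_a=\Phi\big(\mu_{-a},m_a(\mu)\big)
\]
for some member of the family. Finitely many members suffice on each compact subset of $\cM^\circ\cap\cM_i$. The set $\cM^\circ$ is open, $\cM\setminus\cM^\circ$ is null, and $\cM^\circ=\cM$ when $K=2$.
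\end{lemma}

\subsection{Sampling and Stopping Rules}

Let $\ell_t(\nu,\lambda)$ be the log-likelihood ratio of model $\nu$ to model $\lambda$ after $t$ rounds. We stop by the method of mixtures \citep{Rob70}, developed for bandits by \citet{KK21}. The new ingredient is the choice of the priors. Informally, a fixed density on the two contested means would cost $\log L$, twice what we can afford. We test each $\lambda$ with its own prior, concentrated near the curves of models that have $\lambda$ as a closest alternative.

Let $\eps=L^{-1/2}$, let $q$ be the standard Cauchy density, and let $q_\eps(x)=q(x/\eps)/\eps$. Number the triples $(i,a,\Phi)$ of Lemma~\ref{lem:decode} by $j=1,2,\dots$ For the $j$-th triple, let $\pi^j_\lambda$ be the law on $\R^K$ with density
\begin{equation}\label{eq:density}
\nu\mapsto q(\nu_i)\;q_\eps\big(\nu_a-\Phi(\nu_{-a},\lambda_a)\big)\prod_{k\ne i,a}q_\eps(\nu_k-\lambda_k).
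\end{equation}
Integrating first in $\nu_a$ shows that this is a probability density. Let $\pi^0$ have density $\prod_kq(\nu_k)$. Finally, fix any sequence $\mu^{(1)},\mu^{(2)},\dots$ in $\cM$, and set
\[
\pi_\lambda=\frac13\Big(\pi^0+\sum_{j\ge1}2^{-j}\pi_\lambda^j+\sum_{j\ge1}2^{-j}\,\mathrm{Dirac}_{\mu^{(j)}}\Big),
\qquad
\Lambda_t(\lambda)=\int_{I^K}e^{\ell_t(\nu,\lambda)}\,\pi_\lambda(d\nu).
\]
The atoms are needed only for the last assertion of Theorem~\ref{thm:upper}.

The sampling rule is the direct tracking rule of \citet{GK16}, with a minor change in the forced exploration. We extend $w$ by uniform weights outside $\cM$. At each time $t=0,1,2,\dots$ the strategy proceeds as follows.
\begin{enumerate}
\item If some $i$ satisfies $\inf_{\lambda\in I^K\setminus\cM_i}\Lambda_t(\lambda)\ge1/\delta$, stop and recommend the smallest such $i$.
\item Otherwise, if $\min_kN_k(t)\le\sqrt t$, draw a least sampled arm. We call this a \emph{forced} round.
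\item Otherwise, draw an arm that maximizes $t\,w_k(\hmu(t))-N_k(t)$.
\end{enumerate}
The infimum in the first step is measurable. Indeed, it is taken over a $\sigma$-compact set, and by Fatou's lemma $\Lambda_t(\lambda)$ is jointly lower semicontinuous in $\lambda$ and the observations.

\begin{theorem}\label{thm:upper}
This strategy is $\delta$-PAC. For every $\mu\in\cM$, as $\delta\to0$,
\[
\bE_\mu[\tau]\le\frac1{\Gamma(\mu)}\Big(\log\frac1\delta+\frac12\log\log\frac1\delta\Big)+O(1).
\]
The remainder is uniform on compact subsets of $\cM^\circ$. At each of the models $\mu=\mu^{(j)}$, the same strategy satisfies $\Gamma(\mu)\bE_\mu[\tau]\le L+O(1)$.
\end{theorem}

The sequence $(\mu^{(j)})$ may be dense and may contain any prescribed model. Hence no lower bound that holds for every strategy at a given model can exceed $L+O(1)$, and Corollary~\ref{cor:lower} must allow exceptions. Combining that corollary with Theorem~\ref{thm:upper} identifies the second-order complexity.

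\begin{corollary}\label{cor:minimax}
For every compact $B\subset\cM^\circ$ with $|B|>0$, as $\delta\to0$,
\[
\inf_{\delta\text{-PAC}}\ \sup_{\mu\in B}\ \Gamma(\mu)\,\bE_\mu[\tau]=\log\frac1\delta+\frac12\log\log\frac1\delta+O(1).
\]
The same holds with the supremum replaced by the average over $B$.
\end{corollary}

\section{The Two-Armed Case}\label{sec:two}

For two arms, Corollary~\ref{cor:minimax} applies to every compact $B\subset\cM$ of positive volume, with $\Gamma=c_*$. The models whose closest alternative is $(m,m)$ lie on the curve $d_1(\nu_1,m)=d_2(\nu_2,m)$.

For Gaussian arms they lie on a straight line, and the optimal expected sample size is
\[
\frac{2(\sigma_1+\sigma_2)^2}{(\mu_1-\mu_2)^2}\Big(\log\frac1\delta+\frac12\log\log\frac1\delta\Big)+O(1).
\]
When $\sigma_1=\sigma_2$, the upper bound is the classical one for a mixture test on paired differences. Theorem~\ref{thm:lower} shows that no other sampling rule improves it.

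For Bernoulli arms, the optimal proportions depend on the means, and the problem does not reduce to one stream. Theorem~\ref{thm:upper} shows that the second-order coefficient is nevertheless $\frac12$.

With a fixed budget the two cases differ. Together with the Gaussian strategy of \citet{KCG14}, Theorem~\ref{thm:budget} gives a dichotomy. For Gaussian arms, one strategy attains $c^*$ at every model. For every other family, including the Bernoulli, Poisson and exponential laws, a consistent strategy attains $c^*$ only on a null set.

\section{Elements of Proof}\label{sec:proofs}

The letters $c$ and $C$ denote positive constants that may change from line to line. They depend on the family and on the compact set under study, but not on $\delta$, on the strategy, or on the model within that set. The norm $|\cdot|$ of a vector is Euclidean.

\subsection{Proof of Theorem~\ref{thm:lower}}

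The set $B$ is covered by finitely many compact boxes, each contained in some $\cM_i$. We may therefore assume that $B=J_1\times\dots\times J_K\subset\cM_1$. We may also assume that $\delta$ is small, since the integral is at most $|B|$. Let $J\subset I$ be a compact interval containing every $J_k$.

We use the standard change of measure: for $\mu\in\cM$, $\lambda\in I^K$ and $\cF_\tau$-measurable $f\ge0$,
\begin{equation}\label{eq:change}
\bE_\lambda[f\ind_{\tau<\infty}]=\bE_\mu\big[fe^{-\ell_\tau(\mu,\lambda)}\big].
\end{equation}
We also use the bound
\begin{equation}\label{eq:ties}
\bP_\lambda(\tau<\infty,\hat a=1)\le\delta\qquad\text{for all }\lambda\in I^K\setminus\cM_1 .
\end{equation}
It holds even when $\lambda$ has ties. Indeed, such a $\lambda$ is a limit of points of $\cM\setminus\cM_1$, and $\lambda\mapsto\bP_\lambda(\tau\le t,\hat a=1)$ is continuous for each $t$.

\paragraph{Every arm is drawn many times.}
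Let $n=\lfloor c_0L\rfloor$, where $c_0>0$ is such that $c_0d_k(x,y)\le1/4$ for all $k$ and all $x,y\in J$. Define
\[
G=\{\tau<\infty,\ \hat a=1,\ N_k(\tau)\ge n\text{ for all }k\}.
\]
Fix $\mu\in B$ and an arm $k$. Move $\mu_k$ within $J$ to obtain a model $\lambda\notin\cM_1$: take $\lambda_1=\mu_2$ if $k=1$, and $\lambda_k=\mu_1$ otherwise. Then $\ell_\tau(\mu,\lambda)=V_{N_k(\tau)}$, where $(V_j)$ is the log-likelihood ratio of the successive draws of arm $k$. Under $\bP_\mu$ this is a random walk with drift $d_k(\mu_k,\lambda_k)\le L/(4n)$ and step variance at most $C$. By \eqref{eq:change}, \eqref{eq:ties} and Kolmogorov's inequality,
\[
\bP_\mu(\hat a=1,N_k(\tau)<n)\le e^{L/2}\delta+\bP_\mu\Big(\max_{j\le n}V_j>L/2\Big)\le e^{-L/2}+\frac{Cn}{L^2}.
\]
It follows that $\bP_\mu(G^c)\le C/L$.

\paragraph{Many models share one alternative.}
Let $B'=\{\mu\in B:\Gamma(\mu)\bE_\mu[\tau]\le2L\}$. Fix $a\ne1$ and $m\in J$. For $\mu\in B'$, Wald's identity gives
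\[
F_{a,m}(\mu):=\bE_\mu[\ell_\tau(\mu,\mu^{a,m})]=\bE_\mu[N_1(\tau)]\,d_1(\mu_1,m)+\bE_\mu[N_a(\tau)]\,d_a(\mu_a,m).
\]
Let $\bar X_k$ be the average of the first $n$ draws of arm $k$, which are all observed on $G$. Consider the $\cF_\tau$-measurable variable
\[
f_\mu=\exp\big(-L(\bar X_1-\mu_1)^2-L(\bar X_a-\mu_a)^2\big)\ind_G+\frac\delta L\,\ind_{G^c}.
\]
It satisfies $-\bE_\mu[\log f_\mu]\le CL/n+(L+\log L)\bP_\mu(G^c)\le C$. By \eqref{eq:change} and Jensen's inequality,
\[
e^{-F_{a,m}(\mu)}\le C\,\bE_{\mu^{a,m}}[f_\mu]\qquad(\mu\in B').
\]
The model $\mu^{a,m}$ does not depend on $(\mu_1,\mu_a)$. We can therefore integrate in these two coordinates inside the expectation. With \eqref{eq:ties}, this gives
\[
\int_{J_1\times J_a}\bE_{\mu^{a,m}}[f_\mu]\,d\mu_1d\mu_a\le\frac CL\,\bP_{\mu^{a,m}}(G)+\frac{C\delta}L\le\frac{C\delta}L .
\]
Integrating in the other coordinates, we obtain
\begin{equation}\label{eq:onem}
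\int_{B'}e^{-F_{a,m}(\mu)}d\mu\le C\delta/L .
\end{equation}

\paragraph{Few values of $m$ are needed.}
Let $\mu\in B'$. Apply \eqref{eq:pyth} and \eqref{eq:Gamma} with the positive weights $\bE_\mu[N_k(\tau)]/\bE_\mu[\tau]$. This shows that $\min_mF_{a,m}(\mu)\le\Gamma(\mu)\bE_\mu[\tau]$ for some $a\neq1$. The minimum is attained in $(\mu_a,\mu_1)$, where the derivative in $m$ vanishes. On $J$, the second derivative in $m$ is at most $C\bE_\mu[\tau]\le CL$.

Let $\mathcal G\subset J$ be a fixed $L^{-1/2}$-net with at most $C\sqrt L$ points. By Taylor's formula, some $m\in\mathcal G$ satisfies $F_{a,m}(\mu)\le\Gamma(\mu)\bE_\mu[\tau]+C$. Hence, by \eqref{eq:onem},
\[
\int_Be^{-\Gamma(\mu)\bE_\mu[\tau]}d\mu\le|B|\delta^2+C\sum_{a\ne1}\sum_{m\in\mathcal G}\int_{B'}e^{-F_{a,m}(\mu)}d\mu\le\frac{C\delta}{\sqrt L}.
\]
This proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:upper}}

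Under $\bP_\mu$, the process $\Lambda_t(\mu)$ is a nonnegative martingale with $\Lambda_0(\mu)\le1$. A wrong recommendation implies $\Lambda_\tau(\mu)\ge1/\delta$, so by Ville's inequality it has probability at most $\delta$.

To bound $\tau$, fix a compact set $B$, which we may take inside $\cM_1$, and let $\mu\in B$. The sampling rule does not depend on $\delta$, and we let it run forever. Define
\begin{gather*}
S_t=\Big(\sum_{s\le t}\ind_{A_s=k}(Z_s-\mu_k)\Big)_{k\le K},\qquad
W_t=\Gamma(\mu)t+\langle v,S_t\rangle,\qquad v_k=\frac{\partial_k\Gamma(\mu)}{w_k(\mu)},\\
D_t=\max_k|N_k(t)-tw_k(\hmu(t))|,\qquad r_a(\lambda)=\min\{|\lambda-\lambda^a(\mu)|,1\}.
\end{gather*}
As in nonlinear renewal theory \citep{LS79}, we compare the test statistic with the linear process $W_t$. We need three lemmas, proved in Appendices~\ref{app:geometry}--\ref{app:count}. The first concerns the priors.

\begin{lemma}\label{lem:prior}
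For each $\mu\in\cM_1$ there is $\kappa(\mu)\in(0,1]$, independent of $\delta$, such that
\begin{equation}\label{eq:mass}
\pi_\lambda\{\nu:|\nu-\mu|\le\eps\}\ge p\,\big(1+r_a(\lambda)/\eps\big)^{-2K}\qquad\text{for all }\lambda\in I^K,\ a\ne1
\end{equation}
holds with $p=\kappa(\mu)\eps$. One can take $\kappa$ bounded away from zero on any compact subset of $\cM^\circ\cap\cM_1$. If $\mu=\mu^{(j)}$, then \eqref{eq:mass} also holds with $p=2^{-j}/3$.
\end{lemma}

The second lemma bounds the tracking error by the \emph{recent} fluctuations of $S$, and deduces a bound on the likelihood ratios.

\begin{lemma}\label{lem:path}
There are constants $c_1,c,C$ with the following property. For every sufficiently small $\eta>0$ there is a random time $T$, independent of $\delta$, with $\sup_{\mu\in B}\bE_\mu[T]<\infty$, such that for all $t\ge T$,
\begin{equation}\label{eq:track}
|S_t|\le\eta t,\qquad D_t\le C\eta t,\qquad D_t\le C(1+H_t),
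\end{equation}
where $H_t=\max_{0\le s\le t}\{|S_t-S_s|-c_1(t-s)\}$. Moreover, for $t\ge T$, $|\nu-\mu|\le\eta$, $a\ne1$ and $\lambda\in I^K$ with $\lambda_a\ge\lambda_1$,
\begin{equation}\label{eq:lik}
\ell_t(\nu,\lambda)\ge W_t-C\Big(D_t+\frac{|S_t|^2}t+t|\nu-\mu|^2\Big)+c\,t\,r_a(\lambda)^2 .
\end{equation}
\end{lemma}

The third lemma shows that such perturbations cause only a bounded expected delay.

\begin{lemma}\label{lem:count}
Let $C_1>0$ and $Y=\max_{t\le C_1L}|S_t|^2/L$. There is a constant $C$, depending also on $C_1$, such that for all $\beta>0$ and $\mu\in B$,
\[
\bE_\mu\,\#\{t\ge0:\ W_t\le\beta+C_1(1+Y+H_t)\}\le\beta/\Gamma(\mu)+C .
\]
\end{lemma}

\paragraph{A crude bound.}
Every $\lambda\notin\cM_1$ has $\lambda_a\ge\lambda_1$ for some $a\ne1$. By Lemma~\ref{lem:path}, such a $\lambda$ satisfies $\ell_t(\nu,\lambda)\ge(\Gamma(\mu)-C\eta)t$ whenever $t\ge T$ and $|\nu-\mu|\le\eta$. We now fix $\eta$ so small that $C\eta\le\Gamma/2$ and $|v|\eta\le\Gamma$ on $B$. Keeping only the component $\pi^0$ of the prior, we get
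\[
\inf_{\lambda\notin\cM_1}\log\Lambda_t(\lambda)\ge\Gamma(\mu)t/2-C\qquad(t\ge T).
\]
Thus $\tau$ is almost surely finite for every $\delta$, and the strategy is $\delta$-PAC. We also see that $T\le t<\tau$ implies $t\le CL$.

\paragraph{The sharp bound.}
Take $\delta$ small enough that $\eps\le\eta$. Suppose that \eqref{eq:mass} holds with some $p\in(0,1]$, and put $\beta=L+\log(1/p)$. Consider a time $t$ with $T\le t<\tau$ and $W_t\ge\beta$. Then $L\le W_t\le2\Gamma(\mu)t$, so $c\le t\eps^2\le C$.

Let $\lambda\notin\cM_1$, choose $a\ne1$ with $\lambda_a\ge\lambda_1$, and put $u=r_a(\lambda)/\eps$. Restrict the integral defining $\Lambda_t(\lambda)$ to the ball $|\nu-\mu|\le\eps$. By \eqref{eq:mass} and \eqref{eq:lik},
\[
\log\Lambda_t(\lambda)\ge W_t+\log p-C\Big(1+D_t+\frac{|S_t|^2}L\Big)+\big[cu^2-2K\log(1+u)\big].
\]
The bracket is bounded below over $u\ge0$. Since $t<\tau$, the left side is smaller than $L$ for some $\lambda\notin\cM_1$. Using \eqref{eq:track} and $t\le CL$, we conclude that
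\[
W_t\le\beta+C_1(1+Y+H_t)
\]
for a large enough constant $C_1$. This inequality is trivial when $W_t<\beta$, so it holds for all $t$ with $T\le t<\tau$. Lemma~\ref{lem:count} now gives
\[
\bE_\mu[\tau]\le\bE_\mu[T]+\frac{L+\log(1/p)}{\Gamma(\mu)}+C .
\]
The remaining assertions of the theorem follow by inserting the values of $p$ from Lemma~\ref{lem:prior}.\qed

\subsection{Proof of Theorem~\ref{thm:budget}}

By symmetry we work on $\cM_1$. Like \citet{WAP24}, we examine the allocation used by the strategy on nearly tied models. Let $\mathcal X=\{x\in L^\infty(I):0\le x\le1\}$, which is compact and metrizable in the weak-$*$ topology. For $x\in\mathcal X$ and $\mu\in\cM_1$, set
\begin{equation}\label{eq:Rx}
R_x(\mu)=\inf_J\frac1{|J|}\int_J\big[x(m)d_1(m,\mu_1)+(1-x(m))d_2(m,\mu_2)\big]dm,
\end{equation}
where $J$ ranges over nondegenerate compact subintervals of $I$. This is upper semicontinuous in each of $x$ and $\mu$. Let $m^*(\mu)\in(\mu_2,\mu_1)$ be the point where $d_1(m,\mu_1)=d_2(m,\mu_2)=c^*(\mu)$. Shrinking $J$ to this point gives $0\le R_x\le c^*$.

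\paragraph{Every consistent strategy has $R\le R_x$ for some $x$.}
Let $\varphi_j:I\to I$ be continuous maps with $m<\varphi_j(m)\le m+1/j$. For $\lambda=(m,\varphi_j(m))\in\cM_2$, put $x_{t,j}(m)=\bE_\lambda[N_1(t)]/t$. By Lemma~1 of \citet{KCG16}, for any event $E\in\cF_t$, the sum $\sum_k\bE_\lambda[N_k(t)]d_k(\lambda_k,\mu_k)$ is at least the binary relative entropy between $\bP_\lambda(E)$ and $\bP_\mu(E)$. With $E=\{\hat a=2\}$, this yields
\[
x_{t,j}(m)d_1(m,\mu_1)+(1-x_{t,j}(m))d_2(\varphi_j(m),\mu_2)\ge\frac{(1-p_t(\lambda))\log(1/p_t(\mu))-\log2}t .
\]
By consistency, the lower limit in $t$ of the left side is at least $R(\mu)$ for every $m$. Let $x_j$ be a limit point of $(x_{t,j})_t$ in $\mathcal X$, and let $x$ be a limit point of $(x_j)$. Neither depends on $\mu$. Average over $m\in J$, apply Fatou's lemma in $t$, and pass to the limit in $j$. This gives $R(\mu)\le R_x(\mu)$ for all $\mu\in\cM_1$.

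\paragraph{Every $x$ has $R_x<c^*$ almost everywhere.}
Almost every $m\in I$ is a Lebesgue point of $x$ at which $b'''(\theta(m))\ne0$, because $b'''$ is analytic and not identically zero. Fix such an $m$, and write $\theta=\theta(m)$. Suppose that $m^*(\mu)=m$ and $R_x(\mu)=c^*(\mu)$. As $h\downarrow0$, the averages in \eqref{eq:Rx} over $[m-h,m]$ and $[m,m+h]$ equal $c^*(\mu)\pm\zeta h/2+o(h)$, where
\[
\zeta=x(m)\frac{\theta(\mu_1)-\theta}{\sigma_1^2}+(1-x(m))\frac{\theta(\mu_2)-\theta}{\sigma_2^2}.
\]
Both averages are at least $c^*(\mu)$, so $\zeta=0$.

The map $h\mapsto\operatorname{sign}(h)\sqrt{2(b(\theta+h)-b(\theta)-mh)}$ is analytic with positive derivative on $\Theta-\theta$. Its inverse $g$ is analytic, and a Taylor expansion gives $g''(0)=-b'''(\theta)/(3b''(\theta)^2)\ne0$. With $u=\sqrt{2c^*(\mu)}$, we have $\theta(\mu_1)-\theta=g(\sigma_1u)$ and $\theta(\mu_2)-\theta=g(-\sigma_2u)$. Hence $u$ determines $\mu$, and $u$ is a zero of
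\[
u\mapsto x(m)\sigma_1^{-2}g(\sigma_1u)+(1-x(m))\sigma_2^{-2}g(-\sigma_2u).
\]
This function is analytic on its domain, an open interval containing $0$. Its second derivative at $0$ is $g''(0)\ne0$, so it has countably many zeros.

The Borel set $\{R_x=c^*\}$ therefore meets almost every level set of $m^*$ in a countable set. Implicit differentiation gives $\partial m^*/\partial\mu_2>0$, so $\mu\mapsto(\mu_1,m^*(\mu))$ is a diffeomorphism onto its image. By Fubini's theorem, $\{R_x=c^*\}$ is null.

\paragraph{The gap is uniform.}
Let $B\subset\cM_1$ be compact with $|B|>0$. By the reverse Fatou lemma, $x\mapsto\int_BR_x$ is upper semicontinuous, so it attains its maximum on $\mathcal X$. By the previous step, that maximum is smaller than $\int_Bc^*$. A general $B$ splits into the compact sets $B\cap\cM_1$ and $B\cap\cM_2$, at least one of which has positive volume.\qed

\section{Conclusion}

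In one-parameter exponential families, fixed-confidence identification requires $\log\frac1\delta+\frac12\log\log\frac1\delta+O(1)$ units of information. The coefficient $\frac12$ does not grow with the number of arms, because a model has only one more degree of freedom than each of its closest alternatives. With a fixed budget and two arms, ignorance of the means reduces the error exponent itself at almost every model, unless the arms are Gaussian.

Our constants are not explicit, and our stopping rule was designed for the analysis and not for fast computation. It remains to find a simple rule with the same expansion, to identify the bounded term, and to evaluate the gap $\gamma_B$.

\appendix

\section{Proofs of Lemmas~\ref{lem:oracle}, \ref{lem:decode} and \ref{lem:prior}: Alternatives and Priors}\label{app:geometry}

We take $i=1$ throughout.

\paragraph{Proof of Lemma~\ref{lem:oracle}.}
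The definition of $d_k$ gives
\[
d_k(x,y)=d_k(x,m)+d_k(m,y)+\sigma_k^{-2}(x-m)(\theta(m)-\theta(y)).
\]
Apply this to arms $1$ and $a$. By the choice of $m$, the left side of \eqref{eq:pyth} exceeds the right side by $w_1\sigma_1^{-2}(\mu_1-m)(\theta(\lambda_a)-\theta(\lambda_1))$, which is nonnegative. This proves \eqref{eq:pyth}, with equality at $\lambda=\mu^{a,m}$.

If $w$ has a zero entry, the infimum in \eqref{eq:Gamma} is zero. Otherwise it equals $w_1\min_{a\neq1}g_a(w_a/w_1)$, where
\[
g_a(x)=\min_m\{d_1(\mu_1,m)+x\,d_a(\mu_a,m)\}.
\]
The minimizer $m(x)$ is the weighted average from the lemma. It has negative derivative and runs from $\mu_1$ to $\mu_a$. Hence $g_a'(x)=d_a(\mu_a,m(x))>0$ and $g_a''(x)<0$, and $g_a$ maps $(0,\infty)$ onto $(0,d_1(\mu_1,\mu_a))$. Its inverse $x_a(y)$ is jointly analytic in $(\mu,y)$ and satisfies $x_a''>0$.

Among allocations with $\min_ag_a(w_a/w_1)=y$, the unique best one has $w_a/w_1=x_a(y)$ for all $a\ne1$. Therefore
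\[
\frac1{\Gamma(\mu)}=\min_{0<y<\min_ad_1(\mu_1,\mu_a)}\frac{1+\sum_{a\ne1}x_a(y)}y .
\]
The ratio tends to infinity at both ends of the interval. Its critical points solve
\begin{equation}\label{eq:critical}
y\sum_{a\ne1}x_a'(y)-1-\sum_{a\ne1}x_a(y)=0 .
\end{equation}
The left side has derivative $y\sum_ax_a''(y)>0$. The minimizer is thus unique, and it is analytic in $\mu$ by the implicit function theorem. The remaining assertions follow.\qed

\paragraph{Proof of Lemma~\ref{lem:decode}.}
Fix $\mu_{-a}$. On the interval $\{x\in I:x<\mu_1\}$, the function $\mu_a\mapsto m_a(\mu)$ is analytic. It is not constant, since $\mu_a<m_a(\mu)<\mu_1$. So at each $\mu\in\cM_1$ there is a least $n\ge1$ with $\partial_a^nm_a(\mu)\ne0$.

For each $n\ge1$, the map $\Psi_n(\nu)=(\nu_{-a},\partial_a^{n-1}m_a(\nu))$ is a local diffeomorphism on the open set $\{\nu\in\cM_1:\partial_a^nm_a(\nu)\ne0\}$. Cover this set by countably many open sets $U$ on which $\Psi_n$ is injective with Lipschitz inverse. Extend the $a$-th coordinate of that inverse to a Lipschitz function $h_{n,U}$ on $\R^{K-1}\times\R$. Our family consists of the maps
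\[
\Phi(y,m)=h_{1,U}(y,m)\qquad\text{and}\qquad\Phi(y,m)=h_{n,U}(y,0)\quad(n\ge2).
\]
Given $\mu$, take the least $n$ as above and a set $U$ containing $\mu$. If $n\ge2$, then $\partial_a^{n-1}m_a(\mu)=0$. In both cases we obtain $\mu_a=\Phi(\mu_{-a},m_a(\mu))$. A compact subset of $\cM^\circ\cap\cM_1$ is covered by finitely many of the sets $U$ with $n=1$.

Each $\partial_am_a$ is analytic and not identically zero on the convex set $\cM_1$. Its zero set is therefore relatively closed and null. Finally, for $K=2$, equation \eqref{eq:critical} reads $d_1(\mu_1,m_2(\mu))=d_2(\mu_2,m_2(\mu))$. If $\partial_2m_2(\mu)=0$, differentiating in $\mu_2$ would give $\theta(\mu_2)=\theta(m_2(\mu))$, which is false.\qed

\paragraph{Proof of Lemma~\ref{lem:prior}.}
Fix $a\ne1$, write $r=r_a(\lambda)$, and let $(1,a,\Phi)$ be a triple with $\mu_a=\Phi(\mu_{-a},m_a(\mu))$. Suppose first that $r<1$. If $|\nu-\mu|\le\eps$, then $|\nu_k-\lambda_k|\le\eps+r$ for $k\ne1,a$, and
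\[
|\nu_a-\Phi(\nu_{-a},\lambda_a)|\le\eps+\mathrm{Lip}(\Phi)(\eps+r).
\]
On this ball, the density \eqref{eq:density} is therefore at least a constant times $\eps^{-(K-1)}(1+r/\eps)^{-2(K-1)}$. The volume of the ball is a constant times $\eps^K$, so \eqref{eq:mass} holds with $p=\kappa\eps$. Here $\kappa$ depends only on $K$, on the triple and on an upper bound for $|\mu|$.

If $r=1$, the component $\pi^0$ gives the ball mass at least $c\eps^K\ge c\eps(1+1/\eps)^{-2K}$. Take for $\kappa(\mu)$ the smallest constant obtained over both cases and all $a$. Uniformity follows from Lemma~\ref{lem:decode}, since finitely many triples suffice. The last assertion follows from the atom at $\mu^{(j)}$.\qed

\section{Proof of Lemma~\ref{lem:path}: The Tracking Error}\label{app:path}

Choose $\eta_0\in(0,1]$ such that the closed $\eta_0$-neighbourhood of $B$ lies in $\cM_1$. On this neighbourhood $w$, $\Gamma$ and $\lambda^a$ have bounded first and second derivatives, and all weights are at least some $\wmin>0$. Let $\eta\le\eta_0$. In this proof, constants depend on $\eta$ only when so indicated.

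\paragraph{The time $T$.}
Suppose that $\min_kN_k(t)\le\sqrt{t/2}$. Then the rounds decided at all times in $[t/2,t)$ are forced. Any $K$ forced rounds raise the minimum count by at least one, so this is impossible for $t\ge t_0$, where $t_0\ge K$ depends only on $K$.

Let $T_0$ be the least integer $\ge t_0$ such that $|\hmu(t)-\mu|\le\eta$ for all $t\ge T_0$. For $t\ge t_0$, Chernoff's bound and a union bound over the arms and their numbers of draws give
\[
\bP_\mu(T_0>t)\le2K\sum_{j>\sqrt{t/2}}e^{-c_\eta j}.
\]
Hence $\sup_B\bE_\mu[T_0]<\infty$. Put $T=C_\eta T_0$, where the integer $C_\eta$ is so large that $t\ge T$ implies $\eta t\ge1$ and $\max\{T_0,\sqrt t+1\}\le\wmin t$. From now on $t\ge T$. The first bound in \eqref{eq:track} follows from $|S_t|\le t|\hmu(t)-\mu|$.

\paragraph{Bounds on $D_t$.}
Fix an arm $k$ with $N_k(t)>tw_k(\hmu(t))$; if there is none, then $D_t=0$. Let $s<t$ be the last time at which $A_{s+1}=k$, so that $N_k(t)=N_k(s)+1$. Since $N_k(t)>\max\{T_0,\sqrt t+1\}$, we have $s\ge T_0$ and this round was not forced. The numbers $sw_j(\hmu(s))-N_j(s)$ sum to zero over $j$, so the largest is nonnegative. Thus $N_k(s)\le sw_k(\hmu(s))$, and
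\begin{equation}\label{eq:excess}
N_k(t)-tw_k(\hmu(t))\le1-\wmin(t-s)+Cs\,|\hmu(t)-\hmu(s)| .
\end{equation}
The differences $N_j(t)-tw_j(\hmu(t))$ also sum to zero, so $D_t$ is at most $K$ times the largest of them. Since $|\hmu(t)-\hmu(s)|\le2\eta$, we get $D_t\le C\eta t$. For small $\eta$ this implies
\begin{equation}\label{eq:linear}
D_t\le\wmin t/2,\qquad \min_jN_j(t)\ge\wmin t/2,\qquad|\hmu(t)-\mu|\le C|S_t|/t .
\end{equation}
Next, every arm $j$ satisfies
\[
N_j(t)\big(\hmu_j(t)-\hmu_j(s)\big)=(S_t-S_s)_j-\big(N_j(t)-N_j(s)\big)\big(\hmu_j(s)-\mu_j\big).
\]
Hence $s|\hmu(t)-\hmu(s)|\le C|S_t-S_s|+C\eta(t-s)$. For small $\eta$, the right side of \eqref{eq:excess} is then at most $1+C|S_t-S_s|-\wmin(t-s)/2$. This proves the last bound in \eqref{eq:track}, with $c_1=\wmin/(2C)$.

\paragraph{The likelihood ratio.}
Write $\hmu=\hmu(t)$. We have
\[
\ell_t(\nu,\lambda)=\sum_kN_k(t)d_k(\hmu_k,\lambda_k)-\sum_kN_k(t)d_k(\hmu_k,\nu_k).
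\]
By \eqref{eq:linear}, the second sum is at most $Ct|\hmu-\nu|^2\le C(|S_t|^2/t+t|\nu-\mu|^2)$.

For the first sum, note that $d_k(x,y)\ge c\min\{|x-y|,1\}^2$ when $x$ lies in a compact subset of $I$ and $y\in I$. Indeed, $d_k(x,\cdot)$ is locally quadratic and increases away from $x$. Moreover, $N_k(t)\ge(t-D_t/\wmin)w_k(\hmu)$, and $t-D_t/\wmin\ge t/2$. Lemma~\ref{lem:oracle}, applied at $\hmu$, therefore gives
\begin{align*}
\sum_kN_k(t)d_k(\hmu_k,\lambda_k)&\ge t\Gamma(\hmu)-CD_t+ct\min\{|\lambda-\lambda^a(\hmu)|,1\}^2\\
&\ge t\Gamma(\hmu)-CD_t+\tfrac c2\,t\,r_a(\lambda)^2-C|S_t|^2/t .
\end{align*}
The second line uses $|\lambda^a(\hmu)-\lambda^a(\mu)|\le C|S_t|/t$. Finally, Taylor's formula gives
\[
t\Gamma(\hmu)\ge t\Gamma(\mu)+\sum_kv_k\,tw_k(\mu)(\hmu_k-\mu_k)-C|S_t|^2/t,
\]
and
\[
\big|tw_k(\mu)(\hmu_k-\mu_k)-(S_t)_k\big|=|tw_k(\mu)-N_k(t)|\,|\hmu_k-\mu_k|\le D_t+C|S_t|^2/t .
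\]
Thus $t\Gamma(\hmu)\ge W_t-C(D_t+|S_t|^2/t)$, which completes the proof of \eqref{eq:lik}.\qed

\section{Proof of Lemma~\ref{lem:count}: A Renewal Bound}\label{app:count}

For $|z|\le c$, each coordinate of $S$ satisfies $\bE_\mu[e^{z(S_{t+1}-S_t)_k}\mid\cF_t]\le e^{Cz^2}$. Ville's inequality then gives the maximal Bernstein bound
\begin{equation}\label{eq:bern}
\bP_\mu\Big(\max_{i\le j}|S_{s+i}-S_s|\ge x\ \Big|\ \cF_s\Big)\le C\exp\big(-c\min\{x,x^2/j\}\big)
\end{equation}
for every finite stopping time $s$, every $j\ge1$ and every $x\ge0$. In particular, $W_t/t\to\Gamma(\mu)$ almost surely.

\paragraph{Occupation times.}
For $x\in\R$, let $s_x$ be the first time at which $W_t\ge x$, and let
\[
U_x=\#\{t\ge s_x:W_t\le x+1\}.
\]
By \eqref{eq:bern}, $\bP_\mu(W_{s_x+j}-W_{s_x}\le1)\le Ce^{-cj}$. Summing over $j\ge i$ gives $\bP_\mu(U_x>i)\le Ce^{-ci}$, so $\bE_\mu[U_x^2]\le C$ uniformly in $x$. The process $W$ visits $[x,x+1]$ at most $U_x$ times. Consequently, for each $\gamma>0$,
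\begin{equation}\label{eq:green}
\sum_{t\ge0}\bE_\mu\big[e^{-\gamma|W_t-\beta|}\big]\le C_\gamma .
\end{equation}
Each time counted in the lemma belongs to one of the following three classes.

\paragraph{Times with $W_t<\beta$.}
There are at most $s_\beta+U_\beta$ of them. The increments of $W$ have uniformly exponential conditional tails, so by \eqref{eq:green},
\[
\bE_\mu[W_{s_\beta}-\beta]\le\sum_{t\ge0}\bE_\mu\big[\ind_{W_t<\beta}(W_{t+1}-\beta)^+\big]\le C\sum_{t\ge0}\bE_\mu\big[e^{-c|W_t-\beta|}\big]\le C .
\]
Optional stopping gives $\Gamma(\mu)\bE_\mu[s_\beta\wedge t]=\bE_\mu[W_{s_\beta\wedge t}]\le\beta+C$ for every $t$. The expected size of this class is therefore at most $\beta/\Gamma(\mu)+C$.

\paragraph{Times with $0\le W_t-\beta\le2C_1(1+Y)$.}
Since $L\ge1$, the bound \eqref{eq:bern} gives $\bP_\mu(Y\ge y)\le Ce^{-c\sqrt y}$ for $y\ge0$. By the Cauchy--Schwarz inequality, the expected size of this class is at most
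\[
\sum_{j\ge0}\bE_\mu\big[U_{\beta+j}\ind_{2C_1(1+Y)\ge j}\big]\le C\sum_{j\ge0}\bP_\mu\big(2C_1(1+Y)\ge j\big)^{1/2}\le C .
\]

\paragraph{Times with $0\le W_t-\beta\le2C_1H_t$.}
Such a time can be written $t=s+j$, with $s,j\ge0$ and
\[
|S_t-S_s|\ge c_1j+(W_t-\beta)/(2C_1).
\]
It follows that $|W_s-\beta|\le(W_t-\beta)+\Gamma(\mu)j+|v||S_t-S_s|\le C|S_t-S_s|$. The pair $(s,j)$ therefore satisfies
\[
|S_{s+j}-S_s|\ge c\,\big(j+|W_s-\beta|\big).
\]
For deterministic $s$ and $j$, the conditional probability of this event given $\cF_s$ is at most $Ce^{-c(j+|W_s-\beta|)}$. This follows from \eqref{eq:bern} when $j\ge1$. When $j=0$ it holds because the event is $\{W_s=\beta\}$. Summing over $j$, and then over $s$ by \eqref{eq:green}, bounds the expected size of this class by $C$.

Adding the three contributions proves the lemma.\qed

\end{document}
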